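\documentclass[oneside]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\Sn}{\mathbb{S}_n}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\einfty}{\mathbf{E}_\infty}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\gr}{gr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{cons}[theorem]{Construction}
\newtheorem{rem}[theorem]{Remark}

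\title[Invertible modules at height $p-1$]{Invertible modules over higher real
$K$-theories at height $p-1$ via a finite complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Using a finite complex with $p$ cells, we give an elementary proof of a theorem
of Heard, Mathew and Stojanoska: for $p$ odd and $G$ any finite subgroup of the
extended Morava stabilizer group at height $p-1$, the suspension generates the
Picard group of $E_{p-1}^{hG}$. The proof uses neither the Picard spectrum nor
power operations, and it requires no differential in any spectral sequence.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Picard groups of fixed point spectra}
A module $M$ over an $\einfty$-ring $R$ is \emph{invertible} if
$M\otimes_R M'\simeq R$ for some module $M'$. The equivalence classes of such
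modules form the Picard group $\Pic(R)$. This group always contains the
suspensions of $R$, and one would like to know when it contains nothing else.

For Morava $E$-theory the answer is due to Baker and Richter \cite{BR}:
\emph{every invertible $E_n$-module is equivalent to $E_n$ or to $\Sigma E_n$.}
The reason is that $\pi_0E_n$ is a regular local ring. The homotopy fixed points
of $E_n$ under a finite group usually have far more complicated homotopy groups,
and a different argument is needed for them.

\subsection{Higher real $K$-theories}
Let $p$ be an odd prime and let $n=p-1$. We write $E=E_n$ for the Morava
$E$-theory of the height $n$ Honda formal group over $\F_{p^n}$. The extended
Morava stabilizer group $\G_n$ acts on $E$ by $\einfty$-ring maps \cite{GH}. The
purpose of this paper is to give a short proof of the following result.

\begin{theorem}[Heard--Mathew--Stojanoska \cite{HMS}]\label{thm:main}
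For every finite subgroup $G\subset\G_{p-1}$, the group $\Pic(E_{p-1}^{hG})$ is
cyclic, with generator $\Sigma E_{p-1}^{hG}$.
\end{theorem}

The case of a maximal finite subgroup is earlier unpublished work of Hopkins.
The proof in \cite{HMS}, which to our knowledge is the only one covering all $G$,
reduces to $G=C_p$ by Galois theory of ring spectra. It then bounds the order of
the Picard group with the descent spectral sequence for the Picard spectrum
(cf.~\cite{MS}). This takes as input the Hopkins--Miller differentials for
$\pi_*E^{hC_p}$. The two decisive differentials, one algebraic and one
topological, lie just outside the range where the additive and multiplicative
spectral sequences agree. Each is controlled by a universal formula involving a
power operation.

\subsection{The method}
We work with one invertible $E^{hG}$-module $M$ at a time. The $E_*$-module
$L=\pi_*(E\otimes_{E^{hG}}M)$ is free of rank one, and it suffices to show that
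the restriction map $r\colon\pi_*M\to L$ hits a generator. There are two
ingredients.
\begin{enumerate}
\item In algebra: $L$ has a $G$-invariant generator, and every invariant element
which is not a generator is a transfer.
\item In topology: there is a finite complex $X$ with even cells such that
$\pi_*(M\wedge X)$ is exactly the group of invariants in $L\otimes_{E_*}E_*X$.
The cell structure of $X$ shows that even classes in the kernel of $r$ are
divisible by a fixed nilpotent element $\beta\in\pi_*S^0$.
\end{enumerate}
Suppose that $r$ hits no generator. Since $\beta$ kills transfers, even classes in
$\ker r$ are then infinitely $\beta$-divisible, and so vanish. An induction on
cells now shows that there is no obstruction to compressing the invariant
generator from $M\wedge X$ to $M$, which is a contradiction.

We prove both ingredients in full. Apart from the basic properties of $E$ and
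$\G_n$, the homotopy theory that we quote consists of the theorem of Baker and
Richter above and two classical facts about the $p$-local sphere:
\begin{enumerate}
\item[(S1)] If $0<i<2pn-2$, then $\pi_iS^0_{(p)}=0$ unless $i\equiv-1\pmod{2n}$
(see \cite[Sec.~1.1]{Green}).
\item[(S2)] Every element of positive degree in $\pi_*S^0_{(p)}$ is torsion
(Serre) and nilpotent (Nishida \cite{Nishida}).
\end{enumerate}

\begin{rem}
By Theorem~\ref{thm:main}, the order of $\Pic(E^{hG})$ is the period of $E^{hG}$.
The periods are known from the work of Hopkins and Miller; for instance,
$E^{hC_p}$ has period $2p^2$. We neither use nor reprove these values.
\end{rem}

\subsection{Connections with earlier work}
The study of modules by means of restriction, transfer and a small finite complex
goes back to Bousfield \cite{Bousfield} for $KO$. Meier \cite{MeierThesis,Meier}
developed it for $TMF$ at the prime $3$, and our argument belongs to this circle
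of ideas. The complex $X$ is classical. Chatham \cite{Chatham} showed that $E_*X$
is free over $C_p$, and used this to study modules over higher real $K$-theories.
Barthel, Beaudry and Stojanoska \cite[Sec.~4]{BBS} also recognize suspensions of
$E^{hG}$ by lifting a generator, which they do with the help of the
Hopkins--Miller differentials.

The results of Section~\ref{sec:coordinates} are due to Hopkins and Miller (see
\cite[Sec.~2]{Nave}), and we include proofs because they are short. In
Section~\ref{sec:algpic} we filter $E_0^\times$ by powers of the maximal ideal,
as in \cite{HMS}. The two steps that we believe to be new are the lifting argument
of Section~\ref{sec:cyclic} and the use of the specialization
$E_0\to\W(\F_{p^n})[\zeta_p]$ in Section~\ref{sec:algpic}. They replace the two
universal formulas of \cite{HMS}.

\subsection{Organization}
In Section~\ref{sec:complex} we recall what we need about finite subgroups of
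$\G_n$ and construct $X$. Section~\ref{sec:reductions} reduces the theorem to a
lifting problem and states the algebraic ingredient, and
Section~\ref{sec:cyclic} solves the lifting problem. The second part of the paper
proves the algebraic ingredient for a group of order $p$. It depends only on
Section~\ref{sec:complex}.

All spectra are $p$-local, and all elements of graded groups are homogeneous. An
\emph{even complex} is a finite spectrum built from cells of even dimension. We
write $\pi_\ev$ for the homotopy groups in even degrees, and
$\tr_H=\sum_{h\in H}h$ for the trace of a finite group $H$.

\part{Generalities and the main argument}

\section{Finite subgroups of $\G_n$ and a complex with $p$ cells}
\label{sec:complex}

\subsection{The stabilizer group and its finite subgroups}
Put $k=\F_{p^n}$ and $\W=\W(k)$. Then
\[
E_*=\W[\![u_1,\dots,u_{n-1}]\!][u^{\pm1}],\qquad |u_i|=0,\quad |u|=-2,
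\]
and $E_0$ has maximal ideal $\m=(p,u_1,\dots,u_{n-1})$. The endomorphism ring
$\mathcal O$ of the Honda formal group is the maximal order in a central division
algebra of dimension $n^2$ over $\Q_p$. The endomorphism $\Pi(x)=x^p$ is a
uniformizer, and $\Pi^n=p$ \cite[Ch.~III]{Frohlich}. We have
$\G_n=\Sn\rtimes\Gal(k/\F_p)$, where $\Sn=\mathcal O^\times$ acts $\W$-linearly on
$E_*$. The kernel of the action of $\G_n$ on $E_*/\m=k[u^{\pm1}]$ is the pro-$p$
group $1+\Pi\mathcal O$, whose index $n(p^n-1)$ is prime to $p$.

Fix a finite subgroup $G\subset\G_n$, and let $P\subset G$ be the kernel of its
action on $E_*/\m$. Thus $P$ is a normal $p$-Sylow subgroup of $G$.

\begin{lemma}\label{lem:sylow}
The group $P$ has order $1$ or $p$. In the second case, a generator $\sigma$
satisfies $\sigma(x)\equiv x+ax^p \pmod{x^{p+1}}$ with $a\in k^\times$.
\end{lemma}

\begin{proof}
A subgroup of order $p^2$ would be abelian, so it would lie in a subfield of the
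division algebra and be cyclic. That subfield would have degree at least $pn$
over $\Q_p$, whereas all subfields have degree at most $n$. If $\sigma$ has order
$p$, then $(\sigma-1)^n$ is $p$ times a unit in
$\Z_p[\sigma]\cong\Z_p[\zeta_p]$. Hence $\sigma-1$ is a unit multiple of $\Pi$,
which gives the congruence.
\end{proof}

From now on, any statement involving $\sigma$ refers to the case
$P=\langle\sigma\rangle\cong C_p$.

\subsection{The cone on $\alpha$}
The next lemma expresses the well-known fact that $C_p$ detects $\alpha_1$
\cite{Arf}.

\begin{lemma}\label{lem:alpha}
There is a class $\alpha\in\pi_{2n-1}S^0$, independent of $G$, such that $\sigma$
acts nontrivially on $E_*(C\alpha)/\m$.
\end{lemma}

\begin{proof}
By (S1), the only stable attaching map in $\CP^p$ that can be essential is the one
from the top cell to the bottom cell. Call it $\alpha$, so that
\[
\Sigma^\infty\CP^p\simeq\Sigma^2C\alpha\vee S^4\vee\dots\vee S^{2p-2}.
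\]
If $\sigma$ acted trivially on $E_*(C\alpha)/\m$, it would act trivially on
$E_*(\CP^p)/\m$, and by duality on $E^0(\CP^p)/\m=k[x]/(x^{p+1})$. But it acts on
this ring through its action on the formal group, which is nontrivial modulo
$x^{p+1}$ by Lemma~\ref{lem:sylow}.
\end{proof}

\subsection{The complex $X$}

\begin{cons}
We define even complexes $\ast=X_0\subset X_1\subset\dots\subset X_p$ with
$X_{j+1}/X_j\simeq S^{2nj}$, together with compatible maps
$f_j\colon\Sigma^{2n-1}X_j\to S^0$ whose cofibers are the $X_{j+1}$. Begin with
$X_1=S^0$, $f_1=\alpha$ and $X_2=C\alpha$. For $2\le j\le p-1$, the obstruction to
extending $f_{j-1}$ over $\Sigma^{2n-1}X_j$ lies in $\pi_{2nj-2}S^0$, which is zero
by (S1). Choose an extension $f_j$, and let $X_{j+1}$ be its cofiber. This
contains the cofiber $X_j$ of $f_{j-1}$.

The equivalences $X_{j+1}/S^0\simeq\Sigma^{2n}X_j$ are compatible with the
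inclusions. By induction they give $X_{j+1}/X_j\simeq S^{2nj}$, and also
\begin{equation}\label{eq:adjacent}
X_{j+1}/X_{j-1}\simeq\Sigma^{2n(j-1)}C\alpha\qquad(1\le j\le p-1).
\end{equation}
\end{cons}

Put $X=X_p$, $Y=X_{p-1}$ and $f=f_{p-1}$. Removing either the bottom cell or the
top cell of $X$ leaves a copy of $Y$, up to suspension. More precisely, we have
cofiber sequences
\begin{gather}
\Sigma^{2n-1}Y\xrightarrow{\ f\ }S^0\xrightarrow{\ i\ }X
\xrightarrow{\ q\ }\Sigma^{2n}Y,\label{eq:bottom}\\
S^{2pn-2}\xrightarrow{\ h\ }\Sigma^{2n-1}Y\longrightarrow\Sigma^{2n-1}X,
\label{eq:top}
\end{gather}
where $h$ is the suspended attaching map of the top cell. We define
\[
\beta=f\circ h\in\pi_{2pn-2}S^0.
\]
This is the usual Toda bracket description of $\beta_1$, but all we need is that
$\beta$ has positive even degree.

\begin{lemma}[{cf.~\cite[Sec.~3]{Chatham}}]\label{lem:free}
The $E_*$-module $E_*X$ has a basis of the form $e,\sigma e,\dots,\sigma^{p-1}e$.
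\end{lemma}

\begin{proof}
Choose a basis $e_0,\dots,e_{p-1}$, where $e_j\in E_{2nj}X_{j+1}$ lifts the class
of the top cell. The operator $\sigma-1$ on $E_*X/\m$ is linear over the graded
field $E_*/\m$. It sends $e_j$ into the span of $e_0,\dots,e_{j-1}$, and for
$j\geq 1$ the coefficient of $e_{j-1}$ is nonzero by \eqref{eq:adjacent} and
Lemma~\ref{lem:alpha}. So for $e=e_{p-1}$, the elements $(\sigma-1)^je$ with
$0\le j<p$ form a basis modulo $\m$. The same is then true of the $\sigma^je$, and
Nakayama's lemma finishes the proof.
\end{proof}

\section{Reduction steps}\label{sec:reductions}

\subsection{Reduction to a lifting problem}\label{sec:lifting}
Let $R=E^{hG}$, let $M$ be an invertible $R$-module, and put
\[
N=E\otimes_RM,\qquad L=\pi_*N.
\]
The group $G$ acts on $N$ through its action on $E$. Since $N$ is an invertible
$E$-module, $L$ is free of rank one over $E_*$ by \cite{BR}. After suspending $M$
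if necessary, we assume that $L$ is concentrated in even degrees.

The functor $-\otimes_RM$ is an equivalence, so it preserves limits. Hence
$M\simeq N^{hG}$, and so $M\wedge T\simeq(N\wedge T)^{hG}$ for every finite
spectrum $T$. For an even complex $T$ we obtain a natural restriction map
\[
r_T\colon\pi_*(M\wedge T)\longrightarrow\pi_*(N\wedge T)\cong L\otimes_{E_*}E_*T.
\]
Its image consists of $G$-invariants, and its target is concentrated in even
degrees. We write $r=r_{S^0}$. There is also the transfer
$\tau\colon N\to N^{hG}\simeq M$, which satisfies $r\tau=\tr_G$ on homotopy groups.

\begin{lemma}\label{lem:criterion}
If the image of $r$ contains a generator of $L$, then $M$ is a suspension of $R$.
\end{lemma}

\begin{proof}
Let $x\colon\Sigma^dR\to M$ be a map such that $r(x)$ generates $L$. Then
$E\otimes_Rx\colon\Sigma^dE\to N$ is a $G$-equivariant map and an equivalence. On
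homotopy fixed points it induces $x$, which is therefore an equivalence too.
\end{proof}

\subsection{From the $p$-Sylow subgroup to $G$}

\begin{definition}
For a subgroup $H\subset G$, an \emph{$H$-line} is a graded $E_*$-module, free on
one generator of even degree, with a semilinear action of $H$ that preserves
degrees.
\end{definition}

Since $E_0$ is local, an element of a line $L$ is a generator exactly when it does
not lie in $\m L$. The following is our algebraic ingredient.

\begin{prop}\label{prop:algebra}
Let $L$ be a $G$-line.
\begin{enumerate}
\item $L$ has a $G$-invariant generator.
\item Every $G$-invariant element of $\m L$ lies in the image of
$\tr_G\colon L\to L$.
\end{enumerate}
\end{prop}

\begin{proof}
Both statements hold with $P$ in place of $G$. This is clear if $P$ is trivial. If
$P\cong C_p$, then (1) is Proposition~\ref{prop:generator} below. It identifies
$L$ with a shift of $E_*$ as a $P$-line, so that (2) is
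Proposition~\ref{prop:traces}.

To deduce (1) for $G$, we follow the usual proof of Hilbert's Theorem 90. Let
$\ell$ be a $P$-invariant generator, and write $g\ell=c_g\ell$ with
$c_g\in E_0^\times$. Let $U$ be the group of homogeneous $P$-invariant units of
$E_*$. Each coset $gP$ defines a character
\[
\chi_g\colon U\to k^\times,\qquad \chi_g(v)=g(v)/v \bmod\m .
\]
The group $U$ contains $\W^\times$ and $\prod_{h\in P}h(u)$, so its image in
$k[u^{\pm1}]$ contains $k^\times$ and $u^{|P|}$. An automorphism of $k[u^{\pm1}]$
is determined by its effect on these elements, because the Frobenius is injective.
As $G/P$ acts faithfully on $k[u^{\pm1}]$, distinct cosets give distinct
characters. By linear independence of characters, there is $v\in U$ with
$\sum_{gP}c_g\chi_g(v)\neq0$ in $k$. Then $\sum_{gP}g(v\ell)$ is $G$-invariant and
nonzero modulo $\m$.

For (2), let $x\in\m L$ be $G$-invariant, and write $x=\tr_Pw$. Then
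$\tr_Gw=[G:P]\,x$, and $[G:P]$ is a unit in $\Z_p$.
\end{proof}

\section{Cyclicity}\label{sec:cyclic}

We keep the notation of Section~\ref{sec:lifting}.

\subsection{The kernel of restriction}

\begin{lemma}\label{lem:X}
The map $r_X$ is an isomorphism from $\pi_*(M\wedge X)$ onto
$\pi_*(N\wedge X)^G$. In particular, $\pi_*(M\wedge X)$ vanishes in odd degrees.
\end{lemma}

\begin{proof}
The $P$-module $\pi_*(N\wedge X)$ has no higher cohomology. Indeed, either $P$ is
trivial, or by Lemma~\ref{lem:free} this module is the induced module
$\bigoplus_j\sigma^j(L\otimes e)$. Since $[G:P]$ is prime to $p$, the higher
$G$-cohomology vanishes as well. So the homotopy fixed point spectral sequence for
$(N\wedge X)^{hG}$ is concentrated on the zero line.
\end{proof}

The next lemma is an analogue of the fact that the kernel of
$\pi_*KO\to\pi_*KU$ consists of multiples of $\eta$.

\begin{lemma}\label{lem:divisible}
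If $x\in\pi_\ev M$ and $r(x)=0$, then $x=\beta x'$ for some $x'\in\pi_\ev M$.
\end{lemma}

\begin{proof}
We have $r_X(i_*x)=i_*r(x)=0$, so $i_*x=0$ by Lemma~\ref{lem:X}. By
\eqref{eq:bottom}, $x=f_*y$ for some $y\in\pi_\ev(M\wedge\Sigma^{2n-1}Y)$.
Lemma~\ref{lem:X} also gives $\pi_\ev(M\wedge\Sigma^{2n-1}X)=0$. By
\eqref{eq:top}, $y=h_*x'$ for some $x'\in\pi_\ev M$. Hence
$x=f_*h_*x'=\beta x'$.
\end{proof}

\subsection{Lifting a generator}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:criterion}, it is enough to show that $r$ hits a generator of
$L$. Suppose that it does not, so that the image of $r$ lies in $\m L$.

\emph{Step 1: $r$ is injective in even degrees.} Let $K$ be the kernel of $r$ on
$\pi_\ev M$, and let $x\in K$. Write $x=\beta x'$ as in
Lemma~\ref{lem:divisible}. By our assumption, $r(x')$ is an invariant element of
$\m L$. By Proposition~\ref{prop:algebra}(2), it equals $\tr_Gw=r\tau(w)$ for some
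$w\in L$. Thus $x'-\tau(w)\in K$. Since $\beta$ is torsion and $L$ is torsion-free,
we have $\beta\tau(w)=\tau(\beta w)=0$. It follows that
\[
x=\beta\bigl(x'-\tau(w)\bigr)\in\beta K.
\]
So $K=\beta K$, and since $\beta$ is nilpotent, $K=0$.

\emph{Step 2: $r_T$ is injective in even degrees for every even complex $T$.} We
use induction on the number of cells. Let $T'\to T\to S^{2m}$ be a cofiber sequence
in which $T'$ is an even complex with fewer cells, and let
$x\in\pi_\ev(M\wedge T)$ satisfy $r_T(x)=0$. By Step~1, $x$ maps to zero in
$\pi_\ev(M\wedge S^{2m})$, so it comes from some $x'\in\pi_\ev(M\wedge T')$. The
map $\pi_\ev(N\wedge T')\to\pi_\ev(N\wedge T)$ is injective, because $N$ has no
odd homotopy. Hence $r_{T'}(x')=0$, and $x'=0$ by induction.

\emph{Step 3: the invariant generator lifts.} By
Proposition~\ref{prop:algebra}(1), $L$ has a $G$-invariant generator $\ell$. The
cofiber sequence \eqref{eq:bottom} gives a commutative diagram with exact rows
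\[
\begin{array}{ccccccc}
&&\pi_\ev M&\xrightarrow{\ i_*\ }&\pi_\ev(M\wedge X)&\xrightarrow{\ q_*\ }&
\pi_\ev(M\wedge\Sigma^{2n}Y)\\[3pt]
&&\big\downarrow{\scriptstyle r}&&\big\downarrow{\scriptstyle r_X}&&
\big\downarrow\\[3pt]
0&\longrightarrow&L&\xrightarrow{\ i_*\ }&\pi_\ev(N\wedge X)&
\xrightarrow{\ q_*\ }&\pi_\ev(N\wedge\Sigma^{2n}Y).
\end{array}
\]
By Lemma~\ref{lem:X}, the invariant element $i_*\ell$ equals $r_X(y)$ for some
$y$. The right vertical map is injective by Step~2, so $q_*y=0$. Thus $y=i_*x$ for
some $x\in\pi_\ev M$. Then $i_*r(x)=i_*\ell$, and so $r(x)=\ell$. This contradicts
our assumption.
\end{proof}

\part{Algebraic tools}

\section{Coordinates and traces}\label{sec:coordinates}

In this part $P=\langle\sigma\rangle$ has order $p$, and $\tr=\tr_P$. Recall that
$\sigma$ acts $\W$-linearly on $E_*$ and trivially on $E_*/\m$.

\subsection{The Hopkins--Miller coordinates}

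\begin{lemma}\label{lem:z}
There is a unit $z\in E_{-2}$ with the following properties.
\begin{enumerate}
\item $\tr z=0$.
\item The $P$-translates of $(\sigma-1)z$ span $\m E_{-2}/\m^2E_{-2}$ over $k$.
\item $E_0=\W[\![y_1,\dots,y_{p-2}]\!]$, where $y_j=\sigma^j(z)/z-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
In a cellular basis of $E_*(C\alpha)$ we have $\sigma e_0=e_0$ and
$\sigma e_1=e_1+te_0$, where $t\in E_{2n}$ is a unit by Lemma~\ref{lem:alpha}. The
relation $\sigma^p=1$ gives $\tr t=0$. So the unit
$z=t\prod_{j=0}^{p-1}\sigma^j(u)$, of degree $2n-2p=-2$, satisfies (1).

Put $D=\sigma-1$, so that $D^jz\in\m E_{-2}$ for $j\ge1$. Expanding (1) gives
\[
0=pz+\binom p2Dz+\dots+\binom p{p-1}D^{p-2}z+D^{p-1}z .
\]
Hence $D^{p-1}z=-pz\neq0$ in $V=\m E_{-2}/\m^2E_{-2}$. The operator $D$ on $V$ is
$k$-linear and nilpotent, and $V$ has dimension $p-1$. It follows that
$Dz,\dots,D^{p-1}z$ is a basis of $V$, which proves (2). It also follows that $pz$
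and the elements $\sigma^jz-z$ with $1\le j\le p-2$ form a basis of $V$. So
$p,y_1,\dots,y_{p-2}$ is a regular system of parameters for $E_0$, which
proves (3).
\end{proof}

\subsection{Permutation modules}
Let $\Lambda$ be $\W$ or $k$, and let $\sigma$ act on
$\Lambda[\mathbf x]=\Lambda[x_0,\dots,x_{p-1}]$ by $\sigma x_j=x_{j+1}$, with
indices modulo $p$. Put
\[
s=x_0+\dots+x_{p-1},\qquad\delta=x_0\cdots x_{p-1}.
\]
The only monomials fixed by $\sigma$ are the powers of $\delta$. So
$\Lambda[\mathbf x]$ is the direct sum of $\Lambda[\delta]$ and a free
$\Lambda[P]$-module, and on $\Lambda[\mathbf x]$ we have
\begin{equation}\label{eq:perm}
\ker(\sigma-1)=\Lambda[\delta]+\im(\tr),\qquad
\ker(\tr)=\begin{cases}
\im(\sigma-1)&\text{if }\Lambda=\W,\\
k[\delta]+\im(\sigma-1)&\text{if }\Lambda=k.
\end{cases}
\end{equation}

\subsection{Invariants modulo traces}

\begin{prop}[Hopkins--Miller]\label{prop:traces}
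Every $P$-invariant element of $\m E_*$ lies in the image of
$\tr\colon E_*\to E_*$.
\end{prop}

\begin{proof}
Let $B=(\W[\mathbf x]/(s))[\delta^{-1}]$, graded by $|x_j|=-2$. The assignment
$x_j\mapsto\sigma^jz$ defines an equivariant ring map $B\to E_*$. Let
$\mathfrak n\subset B_0$ be the preimage of $\m$. We have $B=B_0[x_0^{\pm1}]$, and
$B_0$ is obtained by inverting one element in the polynomial ring over $\W$ on the
$x_j/x_0-1$ with $1\le j\le p-2$. By Lemma~\ref{lem:z}(3), $E_d$ is therefore the
$\mathfrak n$-adic completion of $B_d$ in each degree $d$.

Since $\sigma$ acts trivially on $B/\mathfrak nB=E_*/\m$, all traces lie in
$\mathfrak nB$. We claim that the complex
\begin{equation}\label{eq:exact}
B_d\xrightarrow{\ \tr\ }\mathfrak nB_d\xrightarrow{\ \sigma-1\ }B_d
\end{equation}
is exact. Let $b\in\mathfrak nB$ be invariant. After multiplying by a power of the
invariant unit $\delta$, we may represent $b$ by a polynomial
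$F\in\W[\mathbf x]$. Then $(\sigma-1)F=sF_1$ for some polynomial $F_1$, and taking
traces gives $\tr F_1=0$. By \eqref{eq:perm}, $F_1=(\sigma-1)F_2$ for some $F_2$.
Now $F-sF_2$ is an invariant polynomial representing $b$. By \eqref{eq:perm}
again, $b$ is the sum of a trace and a term $a\delta^m$ with $a\in\W$. Since
$b\in\mathfrak nB$, the coefficient $a$ is divisible by $p$, so $a\delta^m$ is also
a trace. This proves the claim.

It remains to pass to completions. By Noether's finiteness theorem, the ring
$C=B_0^P$ is noetherian and $B_0$ is finite over it. So \eqref{eq:exact} is an exact
sequence of finitely generated $C$-modules, and it stays exact after completion at
$\mathfrak q=\mathfrak n\cap C$. Each $b\in\mathfrak n$ is a root of
$\prod_j(T-\sigma^jb)$, so $b^p\in\mathfrak qB_0$. Thus the $\mathfrak q$-adic and
$\mathfrak n$-adic topologies agree, and the completed sequence is
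$E_d\xrightarrow{\tr}\m E_d\xrightarrow{\sigma-1}E_d$.
\end{proof}

\section{The algebraic Picard group}\label{sec:algpic}

We show that a $P$-line is determined, up to shift, by its fiber at a single fixed
point of $\sigma$ in characteristic zero, and that every possible fiber comes from
a shift of $E_*$.

\subsection{A fixed point}
Let $\zeta$ be a primitive $p$th root of unity. The ring $\W[\zeta]$ is a complete
discrete valuation ring with uniformizer $\zeta-1$ and residue field $k$. Using
Lemma~\ref{lem:z}(3), define a local $\W$-algebra map
\[
\phi\colon E_0\longrightarrow\W[\zeta],\qquad\phi(y_j)=\zeta^j-1 .
\]
Then $\phi(\sigma^jz/z)=\zeta^j$ for $0\le j\le p-2$. The same holds for $j=p-1$,
because $\tr z=0$. It follows that
$\phi(\sigma y_j)=\zeta^{j+1}/\zeta-1=\phi(y_j)$, and hence
\begin{equation}\label{eq:fixed}
\phi\circ\sigma=\phi .
\end{equation}

\subsection{The associated graded ring}
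The elements $w_j=\sigma^{j+1}z/\sigma^jz-1$ of $\m$ are permuted cyclically by
$\sigma$, and $\phi(w_j)=\zeta-1$. They span $\m/\m^2$ by Lemma~\ref{lem:z}(2).
Their sum lies in $\m^2$ because $\prod_j(1+w_j)=1$, and there is no further linear
relation because $\m/\m^2$ has dimension $p-1$. As $E_0$ is regular, we get an
equivariant isomorphism
\begin{equation}\label{eq:gr}
k[\mathbf x]/(s)\xrightarrow{\ \cong\ }\gr_\m E_0,\qquad x_j\mapsto w_j .
\end{equation}
The structure of this $P$-module was determined by Almkvist and Fossum \cite{AF}.
We need only the following statement, which we prove directly.

\begin{lemma}\label{lem:gr}
Let $d\ge1$, and let $c\in\m^d$ satisfy $\tr c\in\m^{d+1}$ and $\phi(c)=0$. Then
$c\equiv(\sigma-1)v\pmod{\m^{d+1}}$ for some $v\in\m^d$.
\end{lemma}

\begin{proof}
Using \eqref{eq:gr}, represent $c$ modulo $\m^{d+1}$ by a form
$F\in k[\mathbf x]$ of degree $d$. We have
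$\phi(c)\equiv F(1,\dots,1)(\zeta-1)^d$ modulo $(\zeta-1)^{d+1}$, so
$F(1,\dots,1)=0$. We also have $\tr F=sF_1$ for a form $F_1$, which must be
invariant. Put $m=\lfloor d/p\rfloor$. By \eqref{eq:perm},
$F_1=a\delta^m+\tr F_2$, where $a\in k$ is zero unless $d=pm+1$. The form
$F-ax_0\delta^m-sF_2$ has trace zero, so \eqref{eq:perm} gives
\[
F=ax_0\delta^m+b\delta^m+sF_2+(\sigma-1)F_3,
\]
where $b\in k$ is zero unless $d=pm$. Evaluating at $(1,\dots,1)$ shows that
$a+b=0$. At least one of $a$ and $b$ is zero, so both are. We take for $v$ a lift
of $F_3$.
\end{proof}

\subsection{Invariant generators}

\begin{prop}\label{prop:generator}
Every $P$-line $L$ has a $P$-invariant generator.
\end{prop}

\begin{proof}
For a generator $\ell$, define $c(\ell)\in E_0^\times$ by
$\sigma\ell=c(\ell)\ell$. Then
\begin{equation}\label{eq:cocycle}
\prod_{j=0}^{p-1}\sigma^jc(\ell)=1,\qquad\text{and}\qquad
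c(v\ell)=\frac{\sigma v}{v}\,c(\ell)\quad\text{for every unit }v\in E_*.
\end{equation}
By \eqref{eq:fixed}, the first equation gives $\phi(c(\ell))^p=1$, so
$\phi(c(\ell))$ is a power of $\zeta$. Since $\phi(\sigma z/z)=\zeta$, we can
multiply $\ell$ by a power of $z$ to obtain a generator $\ell_1$ with
$\phi(c(\ell_1))=1$. In particular, $c(\ell_1)\in1+\m$.

Suppose that $\ell_d$ is a generator with $c(\ell_d)\in1+\m^d$ and
$\phi(c(\ell_d))=1$. The first equation in \eqref{eq:cocycle} shows that
$\tr(c(\ell_d)-1)\in\m^{2d}\subset\m^{d+1}$. By Lemma~\ref{lem:gr}, there is
$v_d\in\m^d$ with $c(\ell_d)-1\equiv(\sigma-1)v_d$ modulo $\m^{d+1}$. Put
$\ell_{d+1}=(1-v_d)\ell_d$. The second equation in \eqref{eq:cocycle} gives
$c(\ell_{d+1})\in1+\m^{d+1}$, and together with \eqref{eq:fixed} it gives
$\phi(c(\ell_{d+1}))=1$.

The generators $\ell_d$ all have the same degree, and they converge $\m$-adically.
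Their limit is an invariant generator.
\end{proof}

\begin{rem}
The proof shows that $\phi$ induces an isomorphism from $H^1(C_p,E_0^\times)$ to the
group of $p$th roots of unity in $\W[\zeta]$. This recovers the computation
$H^1(C_p,E_0^\times)\cong\Z/p$ of \cite[Sec.~6]{HMS}.
\end{rem}

\end{document}
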